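\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bK}{\bm{K}}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{Inequalities for mixed characteristic polynomials\\ and their free limits}
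\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bang's inequality compares the permanent of a non-negative matrix $\bA$ with that of its blow-up $\bA \otimes \bJ_2$.
Kunisky, Spielman, and Yu (2026) sharpened it in rank two and deduced that the largest root of a finite free convolution increases when both polynomials are squared.
We show that, in every rank, blowing up moves the whole distribution of roots monotonically toward a limit given by free probability.
For the mixed characteristic polynomial of arbitrary positive semidefinite matrices, the average of a function $f$ over the roots increases under blow-up whenever $x^3 f''(x)$ is convex.
Thus the $r$th power mean of the roots increases for $r \geq 1$ and decreases for $0 \leq r \leq 1$.
This joins Bang's inequality ($r = 0$) to the root bound of Marcus, Spielman, and Srivastava ($r = \infty$).
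For weighted matching polynomials, monotonicity holds exactly for those $f$ with $f''$ convex.
For the finite free additive convolution, we prove the corresponding inequality to first order in the inverse of the degree.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Permanents and Mixed Characteristic Polynomials}

Let $\bJ_k$ be the $k \times k$ all-ones matrix.
Before van der Waerden's conjecture was settled, Bang and Friedland \cite{Bang79,Friedland} proved that an $n \times n$ doubly stochastic matrix has permanent at least $e^{-n}$.
Their method passes to larger and larger blow-ups of the matrix, starting from the following inequality.

\begin{theorem}[Bang \cite{Bang76}]
\label{thm:bang}
If $\bA$ is a square matrix with non-negative entries, then $\per(\bA)^2 \geq \per(\bA \otimes \frac12 \bJ_2)$.
\end{theorem}

Kunisky, Spielman, and Yu \cite{KSY} improved the constant for real matrices of rank at most two, and showed that the improvement fails in rank three.
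They deduced that the largest root of the finite free convolution of $p^k$ and $q^k$ increases along $k = 1, 2, 4, \dots$ to the edge of the corresponding free convolution.
The permanent is the product of the roots of the rook polynomial.
So in these two results a statistic of the roots, either their product or their maximum, moves monotonically as the problem is enlarged.
We ask which other statistics do so, with no restriction on the rank.

The natural setting is the family of polynomials used by Marcus, Spielman, and Srivastava to solve the Kadison--Singer problem \cite{MSS2}.

\begin{definition}[Mixed characteristic polynomials and blow-ups]
The \emph{mixed characteristic polynomial} of positive semidefinite $d \times d$ matrices $\bA_1, \dots, \bA_m$ is
\[ \chi_1(x) := \prod_{a=1}^m (1 - \partial_{t_a}) \det\Big(x\bI_d + \sum_{a=1}^m t_a \bA_a\Big)\Big|_{t = 0}. \]
Its \emph{$k$th blow-up} $\chi_k$ is the mixed characteristic polynomial of the $km$ matrices obtained by listing each $\frac1k \bA_a \otimes \bI_k$ exactly $k$ times.
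The $kd$ roots of $\chi_k$ are real and non-negative, and we write $\nu_k$ for their empirical distribution.
\end{definition}

If $m = d$ and $\bA_a$ is the diagonal matrix formed from row $a$ of $\bA$, then $\chi_k$ is the rook polynomial of $\bA \otimes \frac1k \bJ_k$.
In general the blow-ups have the following limit.

\begin{proposition}
\label{prop:limit}
The measures $\nu_k$ are supported in a common compact interval and converge weakly to a probability measure $\nu_\infty$.
Its Cauchy transform is $\frac1d \tr \bG(x)$, where $\bG(x) = x^{-1}\bI_d + O(x^{-2})$ is the solution near infinity of
\begin{equation}
\label{eq:dyson}
\bG^{-1} = x\bI_d - \sum_{a=1}^m \frac{\bA_a}{1 - \tr(\bA_a \bG)}.
\end{equation}
\end{proposition}

\noindent
Equation~\eqref{eq:dyson} is the operator-valued free Poisson equation, familiar from sample covariance matrices whose columns have different covariances \cite{WCDS}.
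If $\sum_a \bA_a = \bI_d$ and every $\bA_a$ has trace $\varepsilon$, then $\bG$ is scalar and $\nu_\infty$ is the Marchenko--Pastur law $\mathrm{MP}_\varepsilon$, with mean $1$ and upper edge $(1 + \sqrt{\varepsilon})^2$.

Our main result is that this limit is approached monotonically.

\begin{theorem}
\label{thm:mixed}
Let $\bA_1, \dots, \bA_m$ be positive semidefinite, and let $f \in C^4([0,\infty))$ be such that $x^3 f''(x)$ is convex.
If $k$ divides $\ell$, then
\[ \int f \, d\nu_k \;\leq\; \int f \, d\nu_\ell \;\leq\; \int f \, d\nu_\infty. \]
\end{theorem}

\noindent
The proof is in Sections~\ref{sec:main} and~\ref{sec:limit}.
The hypothesis on $f$ says that
\[ \calL f := (x^2 f')''' = x^2 f'''' + 6x f''' + 6 f'' \]
is non-negative, because $(x^3 f'')'' = x \calL f$.

Write $\|\nu\|_r := (\int x^r d\nu)^{1/r}$.
As usual, $\|\nu\|_0$ is the geometric mean and $\|\nu\|_\infty$ is the largest point of the support.

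\begin{corollary}
\label{cor:means}
If $k$ divides $\ell$, then
\begin{align*}
\|\nu_k\|_r \leq \|\nu_\ell\|_r \leq \|\nu_\infty\|_r &\qquad \text{for } 1 \leq r \leq \infty, \\
\|\nu_k\|_r \geq \|\nu_\ell\|_r \geq \|\nu_\infty\|_r &\qquad \text{for } 0 \leq r \leq 1.
\end{align*}
\end{corollary}

\begin{proof}
Let $c > 0$ and $r \geq 0$. If $f''(x) = (x + c)^{r-2}$, then
\[ \calL f = (x + c)^{r-4}\big(r(r+1)x^2 + 6rcx + 6c^2\big) \geq 0. \]
So Theorem~\ref{thm:mixed} applies to $(x + c)^r$ for $r > 1$, to $-(x + c)^r$ for $0 < r < 1$, and to $-\log(x + c)$.
It also applies to $\pm x$.
Now let $c \to 0$, and for the last case let $r \to \infty$.
\end{proof}

For diagonal matrices, the case $r = 0$, $k = 1$, $\ell = 2$ is Theorem~\ref{thm:bang}.
For general matrices it extends Bang's inequality to mixed discriminants.
When $\sum_a \bA_a = \bI_d$ and all traces equal $\varepsilon$, the corollary compares $\|\nu_1\|_r$ with $\|\mathrm{MP}_\varepsilon\|_r$ for every $r \geq 0$.
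At $r = \infty$ this is the bound $(1 + \sqrt\varepsilon)^2$ of \cite{MSS2}.
At $r = 0$ and $\varepsilon = 1$ it is the bound $e^{-d}$ of Bang and Friedland, since $\|\mathrm{MP}_1\|_0 = 1/e$.
These two bounds are therefore the ends of a single family of inequalities.

Because the error has a sign, we can also determine its size.

\begin{corollary}
\label{cor:error}
For every $f \in C^4([0,\infty))$ and $k \geq 1$, there is a point $t \in [0, \|\nu_\infty\|_\infty]$ such that
\[ \int f \, d\nu_\infty - \int f \, d\nu_k = \frac{(\calL f)(t)}{12\,kd} \sum_{a=1}^m \tr(\bA_a^2). \]
\end{corollary}

\begin{proof}
The coefficients of $x^{kd-1}$ and $x^{kd-2}$ in $\chi_k$ give
\[ d\int x^2 \, d\nu_k = \tr\Big[\Big(\sum_a \bA_a\Big)^2\Big] + \sum_a (\tr \bA_a)^2 - \frac1k \sum_a \tr(\bA_a^2). \]
Since $\calL x^2 = 12$, this proves the claim for $f = x^2$.

Put $\rho := \|\nu_\infty\|_\infty$. We may assume $\rho > 0$.
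By Corollary~\ref{cor:means}, all the measures are supported in $[0,\rho]$.
By solving a linear differential equation, we may change $f$ on $(\rho,\infty)$ so that $\calL f$ is constant there.
Let $c_-$ and $c_+$ be the minimum and maximum of $\calL f$ on $[0,\rho]$.
Apply Theorem~\ref{thm:mixed} to $f - c_- x^2/12$ and to $c_+ x^2/12 - f$, and use the intermediate value theorem.
\end{proof}

\noindent
For example, take a sequence of tuples that sum to the identity and have a fixed common trace $\varepsilon$.
Their root distributions converge to $\mathrm{MP}_\varepsilon$ if and only if $\frac1d \sum_a \tr(\bA_a^2) \to 0$.

\subsection{Matching Polynomials}

The theorem has an additive counterpart.
Consider a graph on $[m] := \{1, \dots, m\}$ with edge weights $w_{ab} = w_{ba} \geq 0$, no loops, and vertex potentials $\xi_a \in \bR$.
Its \emph{matching polynomial} \cite{HL} is
\[ \sum_{\text{matchings } S} \; \prod_{\{a,b\} \in S} (-w_{ab}) \prod_{a \text{ not covered by } S} (x - \xi_a). \]
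This is the expected characteristic polynomial of $\diag(\xi)$ plus a symmetric matrix with independent centered entries of variances $w_{ab}$.
The $k$th blow-up replaces each vertex by $k$ copies with the same potential, and joins every copy of $a$ to every copy of $b$ with weight $w_{ab}/k$.

\begin{theorem}
\label{thm:matching}
Let $\nu_k$ be the root distribution of the matching polynomial of the $k$th blow-up.
Then $\nu_k$ converges weakly to a compactly supported measure $\nu_\infty$.
Its Cauchy transform is $\frac1m \sum_a g_a(z)$, where $g_a = z^{-1} + O(z^{-2})$ solve
\[ g_a^{-1} = z - \xi_a - \sum_b w_{ab}\, g_b. \]
If $f \in C^4(\bR)$ has $f''$ convex and $k$ divides $\ell$, then
\[ \int f \, d\nu_k \;\leq\; \int f \, d\nu_\ell \;\leq\; \int f \, d\nu_\infty. \]
\end{theorem}

\noindent
The limit is the law of the free semicircular model with the same mean and variance profile \cite{Shl}.

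\begin{remark}
The condition on $f$ is necessary.
For two vertices of potential $t$ joined by an edge of small weight $w$, Taylor's formula gives $\int f \, d\nu_2 - \int f \, d\nu_1 = \frac{1}{48} w^2 f''''(t) + o(w^2)$.
\end{remark}

\subsection{Finite Free Convolutions}

Let $p(x) = \prod_{i=1}^n (x - \alpha_i)$ and $q(x) = \prod_{i=1}^n (x - \beta_i)$ have real roots, with root distributions $\mu_p$ and $\mu_q$.
Their finite free convolutions \cite{MSSconv} can be written as
\[ (p \boxplus_n q)(x) = \frac{1}{n!}\per(x - \alpha_i - \beta_j)_{i,j}, \qquad (p \boxtimes_n q)(x) = \frac{1}{n!}\per(x - \alpha_i \beta_j)_{i,j}. \]
They are expected characteristic polynomials in which two matrices are coupled by a Haar unitary.
When the coupling is Gaussian instead, our theorems apply directly.
Let $\Lambda_n(x) := \sum_j (-1/n)^j j! \binom{n}{j}^2 x^{n-j}$, a rescaled Laguerre polynomial.

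\begin{corollary}
For $c > 0$, the root distributions of
\[ \sum_{j \geq 0} \frac{(-c/k)^j}{j!} \, (p^k)^{(j)} (q^k)^{(j)} \]
satisfy the inequalities of Theorem~\ref{thm:matching}.
If $p$ and $q$ have non-negative roots, then the root distributions of $p^k \boxtimes_{kn} q^k \boxtimes_{kn} \Lambda_{kn}$ satisfy those of Theorem~\ref{thm:mixed}.
\end{corollary}

\begin{proof}
The first family consists of the blow-ups of the complete bipartite graph with weight $c$ and potentials $\alpha_i$ and $\beta_j$.
The second consists of the blow-ups of the matrices $\bA_i = \frac{\alpha_i}{n}\diag(\beta_1, \dots, \beta_n)$.
\end{proof}

For the additive convolution itself, we obtain the inequality to leading order.
We write $\mu_p \boxplus \mu_q$ for the free additive convolution.

\begin{theorem}
\label{thm:ffc}
Suppose that $p$ and $q$ each have at least two distinct roots, and let $\mu_k$ be the root distribution of $p^k \boxplus_{kn} q^k$.
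There is a finite positive measure $\kappa$, whose support is compact and infinite, such that for every polynomial $f$,
\[ \int f \, d\mu_k = \int f \, d(\mu_p \boxplus \mu_q) - \frac{1}{kn}\int f'''' \, d\kappa + O(k^{-2}). \]
If $f''''$ is non-negative and not identically zero, then $\int f \, d\mu_k$ is strictly increasing for all large $k$.
\end{theorem}

\noindent
We prove this in Section~\ref{sec:ffc}, as a consequence of Theorem~\ref{thm:matching}.
We expect that $\int f \, d\mu_1 \leq \int f \, d(\mu_p \boxplus \mu_q)$ holds for every $f$ with $f''$ convex, but we have not been able to prove it.
Our argument uses the independence of the rows of a Gaussian matrix, which a Haar unitary lacks.
We also do not know whether the divisibility condition in Theorems~\ref{thm:mixed} and~\ref{thm:matching} can be weakened to $k \leq \ell$.

\subsection{Proof Techniques and Related Work}

We take $k$ disjoint copies of the problem and merge them one vertex at a time.
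The derivative along this path is a sum of second derivatives, each in a direction that changes sign when two copies are exchanged.
By symmetry the first derivative in such a direction vanishes, so what remains is a Hessian of the logarithm of a hyperbolic polynomial.
This Hessian is a positive combination of products of two factors $1/(z - t)$.
Deleting the two exchanged vertices contributes two more such factors.
Four factors produce a third divided difference of $f'$, or of $x^2 f'$ in the multiplicative case.

Several ingredients have precedents.
Comparison with blow-ups goes back to Bang and Friedland.
It was developed for graph lifts by Csikv\'ari \cite{Csi}, and for Bethe and Sinkhorn permanents by Huang, Kashyap, and Vontobel \cite{HKV}.
Interpolating between disjoint copies of a random matrix and its blow-up is the method of Bandeira, Boedihardjo, and van Handel \cite{BBvH}.
The appearance of a Hessian as the source of positivity was suggested by Hu's correlation inequality for convex functions of Gaussians \cite{Hu}.
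The extension of mixed characteristic polynomials to hyperbolic polynomials is due to Br\"and\'en \cite{Branden}.

Hein\"avaara \cite{Hei} showed that $f'''' \geq 0$ is the exact condition under which classical convolution dominates free convolution, and Soong \cite{Soong} showed that free convolution preserves this order.
Theorem~\ref{thm:ffc} places finite free convolution on the other side of free convolution, to first order.

The bounds at the two ends of Corollary~\ref{cor:means} are not new, and Gurvits \cite{Gurvits} obtained the sharp lower bound at $r = 0$.
For diagonal matrices and integer $r$, one can also argue with Godsil's tree-like walks \cite{Godsil}.
To our knowledge, the comparison of whole root distributions in Theorems~\ref{thm:mixed} and~\ref{thm:matching} is new, even for diagonal matrices and unweighted graphs.

\section{Preliminaries on Hyperbolic Polynomials}

\subsection{Hyperbolicity}

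A real homogeneous polynomial $h$ of degree $d$ on a real vector space $V$ is \emph{hyperbolic} with respect to $e \in V$ if $h(e) \neq 0$ and $t \mapsto h(te - y)$ is real-rooted for all $y \in V$.
We normalize $h(e) = 1$.
Let $\calC$ be the component of $\{h \neq 0\}$ that contains $e$.
By G\aa rding's theorem \cite{Garding}, $\calC$ is a convex cone and $h(y) \neq 0$ whenever $\im y \in \calC$.
The main example is the determinant on Hermitian matrices, with $e = \bI_d$ and $\calC$ the positive definite cone.
We write $D_v$ for the derivative in direction $v$.

We use the Helton--Vinnikov theorem in the following dehomogenized form.

\begin{theorem}[\cite{HV,LPR}]
\label{thm:hv}
Let $g(z,s)$ be a real polynomial of total degree $n$ in which $z^n$ has coefficient $1$.
Suppose that $g(\cdot, s)$ is real-rooted for every $s \in \bR$.
Then $g(z,s) = \det(z\bI_n - \bm X - s\bm Y)$ for some real symmetric matrices $\bm X$ and $\bm Y$.
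\end{theorem}

We also use a standard fact about rational functions.
If a real rational function vanishes at infinity and has non-positive imaginary part on the upper half-plane, then it is a finite sum $\sum_j c_j/(z - t_j)$ with $c_j > 0$ and $t_j \in \bR$.

\subsection{Networks}

One construction covers both of our main theorems.

\begin{definition}[Network]
A \emph{network} $\calN$ consists of a hyperbolic polynomial $h$ as above and a set $[m]$ of vertices, together with vectors $v_a \in \overline{\calC}$, potentials $\xi_a \in \bR$, and weights $w_{ab} = w_{ba} \geq 0$ with $w_{aa} = 0$.
Its polynomial in $(x,y) \in \bR^m \times V$ is
\[ M_{\calN} := e^{-\Delta}\big[x_1 \cdots x_m \, h(y)\big], \qquad \Delta := \sum_a \partial_a D_{v_a} + \sum_{a < b} w_{ab}\,\partial_a \partial_b, \]
where $\partial_a = \partial/\partial x_a$.
The \emph{$k$th blow-up} $\calN^{(k)}$ has hyperbolic polynomial $h^k$ and vertices $(a,i) \in [m] \times [k]$, with vectors $v_a/k$, potentials $\xi_a$, and weights $w_{ab}/k$.
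\end{definition}

\noindent
We allow $V = \{0\}$ and $h = 1$.
Note that $(\calN^{(k)})^{(j)} = \calN^{(jk)}$.

Let $\calN - a$ be the network with vertex $a$ deleted.
The variable $x_a$ occurs linearly in $x_1 \cdots x_m h$, so
\begin{equation}
\label{eq:recursion}
M_{\calN} = (x_a - L_a)\, M_{\calN - a}, \qquad L_a := D_{v_a} + \sum_b w_{ab}\,\partial_b.
\end{equation}

\begin{lemma}
\label{lem:stable}
Let $\im y \in \calC$.
Suppose either that $\im x_a > 0$ for all $a$, or that all weights vanish and $x = \one$.
Then $M_{\calN}(x,y) \neq 0$, and $\im (L_a M_{\calN - a}/M_{\calN - a}) \leq 0$ at $(x,y)$ for every $a$.
\end{lemma}

\begin{proof}
We induct on $m$. The case $m = 0$ is G\aa rding's theorem.
Let $u$ be the direction in which $L_a$ differentiates.
For $\im t \geq 0$, the point $(x,y) + tu$ again satisfies the hypothesis.
By induction, all zeros $t_j$ of $t \mapsto M_{\calN - a}((x,y) + tu)$ lie in the open lower half-plane.
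Hence $L_a M_{\calN - a}/M_{\calN - a} = -\sum_j 1/t_j$ is either zero or has negative imaginary part.
It therefore differs from $x_a$, and \eqref{eq:recursion} shows that $M_{\calN}(x,y) \neq 0$.
\end{proof}

\subsection{Additive and Multiplicative Restrictions}

We restrict $M_{\calN}$ to a line $Z(z)$ and write $\chi_{\calN}(z) := M_{\calN}(Z(z))$.
We treat two cases together, each with a factor $\sigma$ and an interval $I$:
\[
\begin{array}{llll}
\text{additive case:} & Z(z) = (z\one - \xi,\, ze), & \sigma(z) = 1, & I = \bR; \\[2pt]
\text{multiplicative case } (w = 0)\text{:} & Z(z) = (\one,\, ze), & \sigma(z) = z, & I = [0,\infty).
\end{array}
\]
The polynomial $\chi_{\calN}$ is monic, of degree $m + d$ in the first case and $d$ in the second.
The additive case with $h = 1$ gives the matching polynomial.
The multiplicative case with $h = \det$ and $v_a = \bA_a$ gives the mixed characteristic polynomial.
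In both cases, blow-ups of networks agree with the blow-ups defined in the introduction.

\begin{definition}
Let $\mathcal{P}_r$ be the set of finite non-negative linear combinations of the functions $\prod_{j=1}^r (z - t_j)^{-1}$ with $t_1, \dots, t_r \in I$.
\end{definition}

\noindent
The product of an element of $\mathcal{P}_r$ and an element of $\mathcal{P}_s$ lies in $\mathcal{P}_{r+s}$.

\begin{lemma}
\label{lem:ratio}
All roots of $\chi_{\calN}$ lie in $I$, and $\chi_{\calN - a}/\chi_{\calN} \in \sigma \mathcal{P}_1$ for every vertex $a$.
\end{lemma}

\begin{proof}
The roots are real by Lemma~\ref{lem:stable}.
Let $\phi(z)$ be the restriction of $L_a M_{\calN - a}/M_{\calN - a}$ to the line.
It vanishes at infinity, so Lemma~\ref{lem:stable} gives $\phi = \sum_j c_j/(z - t_j)$ with $c_j > 0$, where the $t_j$ are roots of $\chi_{\calN - a}$.

In the additive case, $\chi_{\calN}/\chi_{\calN - a} = z - \xi_a - \phi$ maps the upper half-plane into itself.
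Its reciprocal therefore lies in $\mathcal{P}_1$.

In the multiplicative case, $\chi_{\calN}/\chi_{\calN - a} = 1 - \phi$.
By induction on $m$, starting from $h(ze) = z^d$, we have $t_j \geq 0$.
Thus $1 - \phi > 0$ on the negative axis, and $\chi_{\calN}$ has no negative roots.
Moreover,
\[ z(1 - \phi) = z - \sum_j c_j - \sum_j \frac{c_j t_j}{z - t_j} \]
maps the upper half-plane into itself and has no negative zeros.
Its reciprocal $\chi_{\calN - a}/(z\chi_{\calN})$ therefore lies in $\mathcal{P}_1$.
\end{proof}

\begin{lemma}
\label{lem:hessian}
Let $\delta \in \bR^m \times V$, with $\delta \in \{0\} \times V$ in the multiplicative case.
If $D_\delta M_{\calN}$ vanishes on the line $Z(z)$, then
\[ -\frac{(D_\delta^2 M_{\calN})(Z(z))}{\chi_{\calN}(z)} \in \mathcal{P}_2. \]
\end{lemma}

\begin{proof}
Put $g(z,s) := M_{\calN}(Z(z) + s\delta)$.
Its total degree equals the degree of $\chi_{\calN}$, and for real $s$ it is real-rooted in $z$ by Lemma~\ref{lem:stable}.
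Theorem~\ref{thm:hv} gives $g = \det(z\bI - \bm X - s\bm Y)$.
We may take $\bm X = \diag(t_1, t_2, \dots)$, where the $t_i \in I$ are the roots of $\chi_{\calN}$.
Since $\partial_s g$ vanishes at $s = 0$, at that point we have
\[ -\frac{\partial_s^2 g}{g} = -\partial_s^2 \log g = \tr\big[((z\bI - \bm X)^{-1}\bm Y)^2\big] = \sum_{i,j} \frac{Y_{ij}^2}{(z - t_i)(z - t_j)}. \qedhere \]
\end{proof}

\section{Main Inequality: Monotonicity Under Blow-Up}
\label{sec:main}

In this section we prove the following general statement.

\begin{theorem}
\label{thm:network}
Let $\calN$ be a network, restricted in either of the two ways above, and let $\nu_k$ be the root distribution of $\chi_{\calN^{(k)}}$.
Suppose that $f \in C^4(I)$ satisfies $(\sigma^2 f')''' \geq 0$ on $I$.
If $k$ divides $\ell$, then $\int f \, d\nu_k \leq \int f \, d\nu_\ell$.
\end{theorem}

Replacing $\calN$ by a blow-up, it suffices to compare $\nu_1$ with $\nu_k$ for $k \geq 2$.

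\subsection{The Interpolating Networks}

For $t \in [0,1]$, let $\bm C(t) := t\bI_k + \frac{1-t}{k}\bJ_k$.
This matrix has non-negative entries, and $\bm C(s)\bm C(t) = \bm C(st)$.

\begin{definition}
For $\theta \in [0,1]^m$, the network $\calN_\theta$ has hyperbolic polynomial $h(y^1) \cdots h(y^k)$ on $V^k$, with respect to $(e, \dots, e)$, and vertices $(a,i) \in [m] \times [k]$.
The vertex $(a,i)$ has potential $\xi_a$ and vector
\[ \big(C(\theta_a)_{i1}\, v_a, \dots, C(\theta_a)_{ik}\, v_a\big). \]
The weight between $(a,i)$ and $(b,j)$ is $w_{ab}\, C(\theta_a\theta_b)_{ij}$.
We write $\chi_\theta := \chi_{\calN_\theta}$.
\end{definition}

At $\theta = \one$ the network consists of $k$ disjoint copies of $\calN$, so $\chi_{\one} = \chi_{\calN}^k$.
At $\theta = 0$, every vertex differentiates in a direction of the form $\frac1k(v_a, \dots, v_a)$.
Restricting to $y^1 = \dots = y^k$ then shows that $\chi_0 = \chi_{\calN^{(k)}}$.

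For every $\theta$, the symmetric group on $[k]$ acts by permuting the copies.
This action preserves $\calN_\theta$ and fixes each point of the line $Z(z)$.

\begin{proposition}
\label{prop:derivative}
For every $\theta \in [0,1]^m$ and every $a \in [m]$,
\[ \frac{\partial_{\theta_a} \chi_\theta}{\chi_\theta} \in \sigma^2 \mathcal{P}_4. \]
\end{proposition}

\begin{proof}
Let $D^i_v$ denote differentiation of $y^i$ in direction $v$, and define
\[ N_i := D^i_{v_a} + \sum_b w_{ab} \sum_{j=1}^k C(\theta_b)_{ij}\, \partial_{(b,j)}, \qquad \overline{N} := \frac1k \sum_{i=1}^k N_i. \]
These operators commute, do not depend on $\theta_a$, and do not involve the variables $x_{(a,j)}$.
Because $\bm C(\theta_a\theta_b) = \bm C(\theta_a)\bm C(\theta_b)$, the operator attached to the vertex $(a,i)$ in \eqref{eq:recursion} is
\[ L_i = \theta_a N_i + (1 - \theta_a)\overline{N}. \]

Let $g$ be the polynomial of the network obtained from $\calN_\theta$ by deleting all $k$ copies of $a$.
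It does not depend on $\theta_a$.
On the line, the variables $x_{(a,1)}, \dots, x_{(a,k)}$ take a common value $x$.
Applying \eqref{eq:recursion} $k$ times shows that $\chi_\theta$ is the restriction of $\Pi g$, where $\Pi := \prod_{i=1}^k (x - L_i)$.

Let $\Pi_i$ and $\Pi_{ij}$ denote this product with factor $i$, or factors $i$ and $j$, omitted.
Then
\[ \Pi_i - \Pi_j = (L_i - L_j)\Pi_{ij} = \theta_a (N_i - N_j)\Pi_{ij}, \]
and therefore
\begin{align}
\partial_{\theta_a}\Pi
&= -\sum_i (N_i - \overline{N})\,\Pi_i \notag\\
&= -\frac1k \sum_{i<j} (N_i - N_j)(\Pi_i - \Pi_j) \notag\\
&= -\frac{\theta_a}{k}\sum_{i<j} (N_i - N_j)^2\, \Pi_{ij}. \label{eq:square}
\end{align}

Fix $i < j$, and put $\calN_{ij} := \calN_\theta - (a,i) - (a,j)$.
By \eqref{eq:recursion}, $\Pi_{ij}\, g$ is $M_{\calN_{ij}}$ with the remaining variables $x_{(a,\cdot)}$ set to $x$.
Write $N_i - N_j = D_\delta$.
In the multiplicative case, $\delta$ has no component in the vertex variables.

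Exchanging copies $i$ and $j$ preserves $M_{\calN_{ij}}$, fixes $Z(z)$, and sends $\delta$ to $-\delta$.
Hence $D_\delta M_{\calN_{ij}}$ vanishes on the line, and Lemma~\ref{lem:hessian} gives
\[ -\frac{(D_\delta^2 M_{\calN_{ij}})(Z(z))}{\chi_{\calN_{ij}}(z)} \in \mathcal{P}_2. \]
Two applications of Lemma~\ref{lem:ratio} give $\chi_{\calN_{ij}}/\chi_\theta \in \sigma^2\mathcal{P}_2$.
Multiplying these and summing over $i < j$ in \eqref{eq:square} proves the claim.
\end{proof}

\subsection{Passing to Test Functions}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
First let $f$ be a polynomial, and let $S(\theta)$ be the sum of $f$ over the roots of $\chi_\theta$.
Integrating over a large circle, and then integrating by parts, gives
\[ \partial_{\theta_a} S = \frac{1}{2\pi \mathrm{i}}\oint f(z)\, \partial_z\Big(\frac{\partial_{\theta_a}\chi_\theta}{\chi_\theta}\Big)\, dz = -\frac{1}{2\pi \mathrm{i}}\oint f'(z)\, \frac{\partial_{\theta_a}\chi_\theta}{\chi_\theta}\, dz. \]
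By Proposition~\ref{prop:derivative}, $-\partial_{\theta_a} S$ is a non-negative combination of integrals
\[ \frac{1}{2\pi \mathrm{i}}\oint \frac{\sigma(z)^2 f'(z)}{(z - t_1)(z - t_2)(z - t_3)(z - t_4)}\, dz. \]
Each of these is a third divided difference of $\sigma^2 f'$.
It thus equals $\frac16 (\sigma^2 f')'''(t)$ for some $t$ in the convex hull of $t_1, \dots, t_4$.

The proofs above show that every node $t_j$ is a root of the restricted polynomial of a subnetwork of $\calN_\theta$, or is $0$.
So all nodes and all roots lie in a compact interval $I_0 \subset I$ that does not depend on $\theta$.
If $(\sigma^2 f')''' \geq 0$ on $I_0$, then $S$ is non-increasing in each coordinate.
Hence $S(\one) \leq S(0)$, which says that $\int f \, d\nu_1 \leq \int f \, d\nu_k$.

For general $f$, add $\eta z^4$ in the additive case or $\eta z^2$ in the multiplicative case, with $\eta > 0$.
This makes $(\sigma^2 f')'''$ strictly positive on $I_0$.
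Approximate the result by polynomials in $C^4(I_0)$, and then let $\eta \to 0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:network} extends Bang's inequality to hyperbolic polynomials.
Taking $m = d$ and $f = -\log(z + c)$ in the multiplicative case, and letting $c \to 0$, gives
\[ \big(D_{v_1} \cdots D_{v_d} h\big)^k \geq k^{-kd}\, D_{v_1}^k \cdots D_{v_d}^k (h^k) \]
for all $v_1, \dots, v_d \in \overline{\calC}$ and all $k \geq 1$.
\end{remark}

\section{Free Limits: Proofs of Proposition~\ref{prop:limit} and Theorems~\ref{thm:mixed} and~\ref{thm:matching}}
\label{sec:limit}

We first treat the additive restriction of an arbitrary network.
Put $F(x,y) := x_1 \cdots x_m h(y)$ and $E := (\one, e)$.
Choose coordinates on $\bR^m \times V$, and write $\Delta = \frac12 \nabla^\top \bK \nabla$ with $\bK$ symmetric.
Identifying the $k$ copies of each vertex variable gives
\[ \chi_{\calN^{(k)}}(z) = \big(e^{-\Delta/k} F^k\big)(Z(z)). \]

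The polynomial $F$ is homogeneous and $F(E) = 1$.
So the $r$th derivatives of $\log F$ are $O(z^{-r})$ at points $zE + O(1)$.
By the contraction principle, the equations
\begin{equation}
\label{eq:fixed}
\Omega = Z(z) - \bK\gamma, \qquad \gamma = \nabla \log F(\Omega)
\end{equation}
have a unique solution $\Omega = Z(z) + O(1/z)$ for large $|z|$, and it is analytic in $z$.
Define
\[ \Phi(z) := F(\Omega)\exp\big(\tfrac12 \gamma^\top \bK \gamma\big). \]
Differentiating and using \eqref{eq:fixed}, we obtain
\begin{equation}
\label{eq:cauchy}
\Phi'/\Phi = \gamma^\top(\Omega' + \bK\gamma') = \gamma^\top E.
\end{equation}

\begin{lemma}
\label{lem:expansion}
We have $\chi_{\calN^{(k)}} = \Phi^k R_k$, where $R_k = 1 + O(1/z)$ is a power series in $1/z$ whose coefficients are polynomials in $1/k$.
As $k \to \infty$, coefficient by coefficient,
\[ R_k \to \det\big(\bI + \bK\, \nabla^2 \log F(\Omega)\big)^{-1/2}. \]
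\end{lemma}

\begin{proof}
We work with formal power series in $1/z$ whose coefficients are polynomials in a vector variable $Y$.
Write
\[ F(\Omega + Y) = F(\Omega)\exp\big(\gamma^\top Y + T(Y)\big), \qquad T = \sum_{r \geq 2} T_r, \]
where $T_r = O(z^{-r})$ is homogeneous of degree $r$ in $Y$.

Conjugating by $\exp(k\gamma^\top Y)$ replaces $\nabla$ by $\nabla + k\gamma$.
Hence
\[ e^{-\Delta/k}\big[e^{k\gamma^\top Y + kT}\big](Y) = e^{k\gamma^\top Y - k\gamma^\top \bK\gamma/2}\, \big(e^{-\Delta/k}e^{kT}\big)(Y - \bK\gamma). \]
Setting $Y = \bK\gamma$, so that $\Omega + Y = Z(z)$, gives the factorization with
\[ R_k = \big(e^{-\Delta/k}e^{kT}\big)(0). \]

A term of $R_k$ that contains $j$ factors of $T$ and $l$ factors of $\Delta$ has $l \geq j$.
It is $O(z^{-2l})$ and is proportional to $k^{j-l}$.
So each coefficient of $R_k$ is a polynomial in $1/k$.
Only the terms with $l = j$ survive as $k \to \infty$, and these involve only $T_2$.
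The limit is $(e^{-\Delta}e^{T_2})(0)$, which equals the stated determinant by Wick's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
We argue for the additive restriction of any network.
Taking logarithmic derivatives in Lemma~\ref{lem:expansion} shows that each moment of $\nu_k$ converges to the corresponding coefficient of $\gamma^\top E/(m + d)$.
This function is analytic at infinity, so the $j$th limiting moment is at most $B^j$ in absolute value, for some $B$.

Theorem~\ref{thm:network} applies to $z^{2j}$, and gives
\[ \int z^{2j} d\nu_k \leq \lim_{l \to \infty} \int z^{2j} d\nu_{kl} \leq B^{2j}. \]
Hence every $\nu_k$ is supported in $[-B,B]$.
It follows that $\nu_k$ converges weakly to a measure $\nu_\infty$ with Cauchy transform $\gamma^\top E/(m + d)$.
When $h = 1$, equation~\eqref{eq:fixed} is the equation in the statement, with $g_a = \gamma_a$.

The first inequality of the theorem is Theorem~\ref{thm:network}.
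The second follows by comparing $\nu_\ell$ with $\nu_{\ell l}$ and letting $l \to \infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit} and Theorem~\ref{thm:mixed}]
Take $h = \det$, $v_a = \bA_a$, $w = 0$, and $\xi = 0$.
By homogeneity, the additive restriction of the $k$th blow-up is $z^{k(m-d)}\chi_k(z^2)$.
The preceding proof therefore gives the uniform bound on the supports and the weak convergence.

Write $\Omega = (\Omega_1, \dots, \Omega_m; \bm\Omega_0)$.
Equation~\eqref{eq:fixed} reads
\[ \Omega_a = z - \tr(\bA_a \bm\Omega_0^{-1}), \qquad \bm\Omega_0 = z\bI_d - \sum_a \bA_a/\Omega_a. \]
So $\bG := (z\bm\Omega_0)^{-1}$ solves \eqref{eq:dyson} at $x = z^2$.
The same two equations give
\[ \sum_a \frac{z}{\Omega_a} - m = \sum_a \frac{\tr(\bA_a\bm\Omega_0^{-1})}{\Omega_a} = z\tr \bm\Omega_0^{-1} - d. \]
By \eqref{eq:cauchy}, we obtain $\Phi'/\Phi = (m - d)/z + 2z \tr\bG$.
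Comparing with the logarithmic derivative of $z^{k(m-d)}\chi_k(z^2)$ shows that $\nu_\infty$ has Cauchy transform $\frac1d \tr \bG$.

Theorem~\ref{thm:mixed} now follows from the multiplicative case of Theorem~\ref{thm:network}, by passing to the limit as before.
\end{proof}

\section{Finite Free Additive Convolutions: Proof of Theorem~\ref{thm:ffc}}
\label{sec:ffc}

We compute the first correction to the free limit and then recognize it as the correction for a matching polynomial.
Corrections of this kind have been studied in \cite{AGVP}, and the scaling argument below is in the spirit of McCullagh's approximation of the permanent \cite{McC}.
The new point is that the correction has a sign.

After a translation, we may assume that $\mu_p$ and $\mu_q$ have mean zero.
The reciprocal Cauchy transforms of these measures have the form
\[ \frac{np(\omega)}{p'(\omega)} = \omega - g_1(\omega), \qquad \frac{nq(\omega)}{q'(\omega)} = \omega - g_2(\omega), \]
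where
\[ g_1(\omega) = \sum_s \frac{\rho_s}{\omega - s}, \qquad g_2(\omega) = \sum_t \frac{\tau_t}{\omega - t}. \]
Both sums are finite and non-empty, with real poles and positive weights.

Let $\omega_1, \omega_2 = z + O(1/z)$ solve
\begin{equation}
\label{eq:subordination}
\omega_1 = z - g_2(\omega_2), \qquad \omega_2 = z - g_1(\omega_1),
\end{equation}
and put
\[ H := \omega_1 + \omega_2 - z, \qquad u := g_1'(\omega_1)\, g_2'(\omega_2). \]
Then $H = \omega_1 - g_1(\omega_1) = \omega_2 - g_2(\omega_2)$.
By Voiculescu's additivity of the $R$-transform \cite{Voi}, $1/H$ is the Cauchy transform of $\mu_p \boxplus \mu_q$.

For a polynomial $f$, define
\[ c(f) := [z^{-1}]\Big(-\tfrac12 f'(z)\log(1 - u)\Big), \]
where $[z^{-1}]$ extracts a coefficient of the expansion at infinity.
Since $u = O(z^{-4})$, the number $c(f)$ depends only on $f''''$.

\begin{lemma}
\label{lem:haar}
For every polynomial $f$, the integral $\int f \, d\mu_k$ agrees for large $k$ with a rational function of $k$, and
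\[ \int f \, d\mu_k = \int f \, d(\mu_p \boxplus \mu_q) - \frac{c(f)}{kn} + O(k^{-2}). \]
\end{lemma}

\begin{proof}
Put $a_i := 1 - H/(\omega_1 - \alpha_i)$ and $b_j := 1 - H/(\omega_2 - \beta_j)$.
These are $O(1/z)$, and direct calculation gives
\[ \sum_i a_i = \sum_j b_j = 0, \qquad \frac1n\sum_i a_i^2 = -g_1'(\omega_1), \qquad \frac1n\sum_j b_j^2 = -g_2'(\omega_2), \]
as well as
\[ z - \alpha_i - \beta_j = \frac{(\omega_1 - \alpha_i)(\omega_2 - \beta_j)}{H}\,(1 - a_i b_j). \]

Let $N = kn$.
Let $A_r$ and $B_r$ be the coefficients of $\zeta^r$ in $\prod_i (1 + \zeta a_i)^k$ and $\prod_j (1 + \zeta b_j)^k$.
Expanding the permanent, we find
\[ p^k \boxplus_N q^k = \Psi^k Q_k, \qquad \Psi := \frac{p(\omega_1)q(\omega_2)}{H^n}, \qquad Q_k := \sum_{r=0}^N (-1)^r \frac{A_r B_r}{\binom{N}{r}}. \]
Here $\Psi'/\Psi = n(\omega_1' + \omega_2' - H')/H = n/H$.

The $r$th term of $Q_k$ is $O(z^{-2r})$, so each coefficient of $Q_k$ is a rational function of $k$ for large $k$.
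Since $\sum_i a_i = 0$, the quantity $A_r$ is a polynomial in $k$ of degree at most $r/2$.
For $r = 2l$, its term of degree $l$ is $(N g_1'(\omega_1)/2)^l/l!$.
The same holds for $B_r$, with $g_2'(\omega_2)$.
Therefore, coefficient by coefficient,
\[ Q_k = \sum_{l \geq 0}\binom{2l}{l}\Big(\frac{u}{4}\Big)^l + O(1/k) = (1 - u)^{-1/2} + O(1/k). \]
The lemma now follows from
\[ \int f \, d\mu_k = \int f \, d(\mu_p \boxplus \mu_q) - \frac1N\,[z^{-1}]\big(f' \log Q_k\big). \qedhere \]
\end{proof}

\begin{lemma}
\label{lem:positive}
If $f$ is a polynomial with $f'''' \geq 0$ on $\bR$, then $c(f) \geq 0$.
\end{lemma}

\begin{proof}
Equations~\eqref{eq:subordination} define $u$ for arbitrary positive weights $\rho_s$ and $\tau_t$, and $c(f)$ is a polynomial in these weights.
We may thus assume that all weights are integer multiples of some $w > 0$.

Form a complete bipartite graph in which every edge has weight $w$.
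Its left side has $\rho_s/w$ vertices of potential $s$ for each $s$.
Its right side has $\tau_t/w$ vertices of potential $t$ for each $t$.
Let $m$ be the total number of vertices.

By \eqref{eq:subordination}, the solution of \eqref{eq:fixed} for this graph is $\Omega_a = \omega_1 - \xi_a$ on the left and $\Omega_a = \omega_2 - \xi_a$ on the right.
The Hessian of $\log F$ at $\Omega$ is $-\diag(\Omega_a^{-2})$, so
\[ \det\big(\bI + \bK\,\nabla^2 \log F(\Omega)\big) = 1 - \Big(w\sum_{a \text{ left}} \Omega_a^{-2}\Big)\Big(w\sum_{a \text{ right}} \Omega_a^{-2}\Big) = 1 - u. \]
Lemma~\ref{lem:expansion} then shows that the root distributions of the blow-ups of this graph satisfy
\[ \int f \, d\nu_k = \int f \, d\nu_\infty - \frac{c(f)}{km} + O(k^{-2}). \]
By Theorem~\ref{thm:matching}, the left side is at most $\int f \, d\nu_\infty$ for every $k$.
Hence $c(f) \geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ffc}]
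By Lemma~\ref{lem:positive} and Hamburger's theorem, there is a positive measure $\kappa$ with $c(f) = \int f'''' \, d\kappa$ for all polynomials $f$.
Its moments grow at most exponentially, because $\log(1 - u)$ is analytic at infinity.
So $\kappa$ has compact support, and for large $|z|$,
\[ -\frac12\log(1 - u) = \int \frac{6\, d\kappa(t)}{(z - t)^4}. \]
Lemma~\ref{lem:haar} gives the asserted expansion.

If $\kappa$ had finite support, then $1 - u$ would be the exponential of a rational function.
This is impossible, since $u$ is a non-constant algebraic function of $z$.
Hence $c(f) > 0$ whenever $f''''$ is non-negative and not identically zero.
A rational function of $k$ of the form $\mathrm{const} - c(f)/(kn) + O(k^{-2})$ with $c(f) > 0$ is strictly increasing for large $k$, which completes the proof.
\end{proof}

\end{document}
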